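# BARYCENTERS OF ARBITRARY MEASURES CARRIED BY BROWNIAN FLOWS IN PINCHED NEGATIVE CURVATURE

Claude

*Autonomous unpublished manuscript*

We describe the large time behavior of the barycenter of a mass carried by a Brownian flow on a Cartan–Hadamard manifold with pinched negative curvature. The initial measure only needs a first moment, the flow need not be unstable, and no law of large numbers is assumed. The speed of a Brownian particle is shown to be asymptotically a deterministic function of time and of its limit point. The barycenter follows the Busemann barycenter of the limiting measure weighted by this speed. The weights can be omitted for all measures and all families of Brownian particles if and only if the radial part of Brownian motion is asymptotically deterministic. Otherwise the barycenter may oscillate between the interior and the boundary, even for a smooth unstable flow acting on three points.

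**1. Introduction.** A cloud of particles stirred by a random flow in a negatively curved medium disperses quickly: each particle leaves at linear speed toward a point at infinity. The center of mass may nevertheless come to rest, since particles leaving in different directions pull against one another. The pull of a particle is proportional to the distance it has traveled, and in a medium which is not homogeneous some particles travel faster than others. Our purpose is to find where the center of mass goes when nothing is assumed about the homogeneity of the medium or the correlations between the particles.

Let $M$ be a Cartan–Hadamard manifold of dimension $d\ge2$ with sectional curvatures in $[-b^2,-a^2]$, where $0<a\le b$. Let $\rho$ be its distance and $\bar M=M\cup\partial M$ its visibility compactification. For $z\in M$ and $x\in\bar M\setminus\{z\}$ let $e(z,x)$ be the unit vector at $z$ pointing to $x$, and put $e(z,z)=0$. A probability measure $\mu$ on $M$ with finite first moment has a unique *barycenter* $\operatorname{bar}(\mu)$, the solution $z$ of

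$$\int_M\rho(z,x)\,e(z,x)\,\mu(dx)=0.\tag{1.1}$$

A *Busemann barycenter* of a probability measure $\nu$ on $\partial M$ is a solution $z\in M$ of $\int e(z,\xi)\,\nu(d\xi)=0$. This notion goes back to Douady and Earle [6] and Besson, Courtois and Gallot [4].

Let $F_t$ be a Brownian flow on $M$. Write $Z_t$ for the barycenter of $\mu_t=F_t(\mu)$, and $\mu_\infty=F_\infty(\mu)$ for the limiting measure on $\partial M$. Arnaudon and Li ([3], Theorem 4.7) proved that $Z_t$ converges almost surely to the Busemann barycenter of $\mu_\infty$ under three hypotheses:

- (A) $\mu$ has finite support and all its weights are smaller than $1/2$.
- (B) The flow is unstable, that is, $\rho(F_t(x),F_t(y))\to\infty$ almost surely for $x\neq y$.
- (C) Brownian motion satisfies a law of large numbers: $\rho(o,X_t)/t$ tends almost surely to a positive constant.

In hyperbolic space, under a further bound on the flow, they also allow discrete measures with compact support ([3], Remark 4.8). Hypothesis (C) holds when $M$ covers a manifold which is compact or of finite volume, by ergodic theory on the quotient; see Ledrappier [12] and Kim [10]. It fails in general. We remove all three hypotheses.

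*Main results.* Section 2 is deterministic. To a probability measure $\nu$ on $\partial M$ we attach a set $G(\nu)\subset\bar M$. It is the Busemann barycenter if all atoms of $\nu$ are lighter than $1/2$, and otherwise it is the heavy atom. The only exception is a measure made of two atoms of mass $1/2$, for which $G(\nu)$ is the closed geodesic joining them. We show that $G$ governs the barycenters of measures escaping to infinity.

In Section 3 we prove a substitute for (C) which holds on every $M$. There are deterministic functions $\ell_t$ on $\partial M$, with values in $[(d-1)a/2,(d-1)b/2]$, such that every Brownian motion satisfies

$$\frac1t\rho(o,X_t)-\ell_t(X_\infty)\longrightarrow0\qquad\text{almost surely}$$

(Theorem 3.3). The proof rests on the boundary Harnack inequality of Anderson and Schoen [2], which takes the place of ergodic theory.

Section 4 contains the main result, Theorem 4.3. Let $\mu$ be any measure with finite first moment, which is the condition for (1.1) to make sense. Let $F_t$ be any Brownian flow, or any measurable family of Brownian motions. Then almost surely

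$$Z_t\ \text{ is asymptotic in }\bar M\text{ to }\ G\Big(\frac{\ell_t\,\mu_\infty}{\int\ell_t\,d\mu_\infty}\Big),$$

unless the support of $\mu_\infty$ consists of two points. We also compute the rate of escape of $Z_t$, and show that $Z_t$ stays bounded when all atoms of $\mu_\infty$ are lighter than $a/(a+b)$. For a flow, the atoms of $\mu_\infty$ are the parts of the mass which collapse onto a single particle. The two-point case is thereby reduced to a problem about two particles.

In Section 5 we determine when the weights $\ell_t$ can always be omitted. This happens if and only if $\rho(o,X_t)/\lambda(t)\to1$ almost surely for some deterministic function $\lambda$ (Theorem 5.1). Under this condition, for an unstable flow, $Z_t$ converges in $\bar M$ for every $\mu$ other than two atoms of mass $1/2$ (Corollary 5.2). Finally, an example shows that the theorem of [3] becomes false if (C) is simply deleted, and that the constant $a/(a+b)$ is optimal.

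*Notation.* A point $o\in M$ is fixed, and $\gamma_\xi$ is the unit speed ray from $o$ to $\xi\in\partial M$. The angle between $e(y,x)$ and $e(y,z)$ is $\angle_y(x,z)$. We fix a metric $\delta$ inducing the topology of $\bar M$. The probability measures on $M$ with finite first moment form the set $\mathcal P_1(M)$, with Wasserstein distance $W_1$. The mass of the largest atom of a measure $\nu$ is $p(\nu)$, with $p(\nu)=0$ if there is none. We set

$$\ell_-=(d-1)a/2,\qquad \ell_+=(d-1)b/2.$$

Brownian motion has generator $\frac12\Delta$, and its law from $y$ is $\mathbb P_y$. In almost sure statements the constants in $O(\cdot)$ may be random. For stochastic calculus on manifolds we refer to [7].

**2. Barycenters of measures escaping to infinity.** We use three facts from Sturm ([16], Propositions 4.3 and 6.1, Theorem 6.3). The point $\operatorname{bar}(\mu)$ is the unique minimizer of $z\mapsto\int(\rho^2(z,x)-\rho^2(o,x))\,\mu(dx)$. It lies in every closed convex set carrying $\mu$. Finally,

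$$\rho(\operatorname{bar}(\mu),\operatorname{bar}(\mu'))\le W_1(\mu,\mu').\tag{2.1}$$

LEMMA 2.1. *For $0<\varepsilon\le\pi/2$ set $c_\varepsilon=a^{-1}\log(4/(1-\cos\varepsilon))$. Let $x,y,z\in M$ with $z\neq y$, and suppose that $x=y$ or $\angle_y(x,z)\ge\varepsilon$. Then*

$$\rho(z,x)\ge\rho(y,z)+\rho(y,x)-c_\varepsilon,\qquad \cos\angle_z(y,x)\ge1-\frac{c_\varepsilon}{\rho(y,z)}.$$

PROOF. Put $q=\rho(y,z)$ and $r=\rho(y,x)$. Comparison with constant curvature $-a^2$ gives

$$e^{a\rho(z,x)}\ge\cosh(a\rho(z,x))\ge(1-\cos\varepsilon)\cosh(aq)\cosh(ar)\ge\tfrac14(1-\cos\varepsilon)e^{a(q+r)},$$

which is the first inequality. Let $\gamma$ be the unit speed geodesic from $y$ to $z$. The function $\phi(s)=\rho(\gamma(s),x)$ is convex, so $\cos\angle_z(y,x)=\phi'(q)\ge(\phi(q)-\phi(0))/q\ge1-c_\varepsilon/q$. □

DEFINITION 2.2. For a probability measure $\nu$ on $\partial M$ set

$$G(\nu)=\Big\{z\in M:\int e(z,\xi)\,\nu(d\xi)=0\Big\}\cup\big\{\xi\in\partial M:\nu(\{\xi\})\ge\tfrac12\big\}.$$

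We call $\nu$ *balanced* if $\nu=\frac12(\delta_\xi+\delta_\eta)$ with $\xi\ne\eta$.

The threshold $1/2$ and the role of balanced measures are familiar from [6] and from the stability theory of weighted configurations of Kapovich, Leeb and Millson [8].

PROPOSITION 2.3. *Let $\mu_n\in\mathcal P_1(M)$ satisfy $s_n:=\int\rho(o,x)\,\mu_n(dx)\to\infty$. Suppose that the probability measures*

$$\hat\mu_n(dx)=s_n^{-1}\rho(o,x)\,\mu_n(dx)$$

*converge weakly on $\bar M$ to $\nu$. Then $\nu$ is carried by $\partial M$, and every cluster point of $\operatorname{bar}(\mu_n)$ in $\bar M$ belongs to $G(\nu)$.*

PROOF. The first assertion follows from $\hat\mu_n(B(o,R))\le R/s_n$. Put $z_n=\operatorname{bar}(\mu_n)$ and $q_n=\rho(o,z_n)$, and pass to a subsequence along which $z_n\to z\in\bar M$.

Suppose that $z\in M$. Since $|\rho(z_n,x)-\rho(o,x)|\le q_n$, equation (1.1) gives

$$\Big\|\int e(z_n,x)\,\hat\mu_n(dx)\Big\|\le q_n/s_n\to0.$$

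The fields $e(z_n,\cdot)$ converge uniformly to $e(z,\cdot)$ on $\bar M\setminus B(z,1)$, and $\hat\mu_n(B(z,1))\to0$. Hence $\int e(z,\xi)\,\nu(d\xi)=0$.

Suppose now that $z\in\partial M$, so that $q_n\to\infty$. Taking the scalar product of (1.1) with $e(z_n,o)$ gives $\int g_n\,d\mu_n=0$, where

$$g_n(x)=\rho(z_n,x)\langle e(z_n,x),e(z_n,o)\rangle.$$

We have $g_n(x)\ge-\rho(o,x)$ for every $x$. Indeed, if $g_n(x)<0$ then the triangle $o,z_n,x$ is obtuse at $z_n$, and so $\rho(z_n,x)\le\rho(o,x)$.

Fix $\varepsilon\in\,]0,\pi/2]$ and let $U_n=\{x\ne o:\angle_o(x,z_n)<\varepsilon\}$. Once $q_n>c_\varepsilon$, Lemma 2.1 gives $g_n(x)\ge(1-c_\varepsilon/q_n)\rho(o,x)$ for $x\notin U_n$. Therefore

$$0\ge(1-c_\varepsilon/q_n)(1-\hat\mu_n(U_n))-\hat\mu_n(U_n),$$

and $\liminf\hat\mu_n(U_n)\ge1/2$. For large $n$ the set $U_n$ lies in the closed cone with vertex $o$, axis $\gamma_z$ and half-angle $2\varepsilon$. This cone thus has $\nu$-measure at least $1/2$. Letting $\varepsilon\to0$ gives $\nu(\{z\})\ge1/2$. □

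COROLLARY 2.4. (i) *If $\nu$ is balanced, $G(\nu)$ is the closed geodesic joining its atoms. Otherwise $G(\nu)$ is a single point, which lies in $M$ exactly when $p(\nu)<1/2$.*

(ii) *If $\nu_n\to\nu$ weakly and no $\nu_n$ is balanced, every cluster point of $G(\nu_n)$ lies in $G(\nu)$.*

PROOF. (i) The balanced case is clear. Let $\nu^R$ be the image of $\nu$ under $\xi\mapsto\gamma_\xi(R)$. Proposition 2.3 applied to these measures shows that $G(\nu)\neq\varnothing$. Suppose that $G(\nu)$ contains two points. We show that $\nu$ is balanced.

If both points lie in $\partial M$, this is immediate. If they are $z\in M$ and $\xi\in\partial M$, then

$$0=\int\langle e(z,\zeta),e(z,\xi)\rangle\,\nu(d\zeta)\ge2\nu(\{\xi\})-1\ge0.$$

Hence $\nu(\{\xi\})=1/2$, and the remaining mass is at the point opposite to $\xi$ as seen from $z$.

If both points lie in $M$, they are critical points of the $\nu$-average of the Busemann functions. This average is convex, so it is constant on the segment joining them. The Busemann function of $\zeta$ is strictly convex along any geodesic not ending at $\zeta$. Thus $\nu$ is carried by the two ends of one geodesic, and the equation $\int e\,d\nu=0$ makes their masses equal.

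(ii) By (i) and Proposition 2.3 we can choose $R_n\ge n$ with $\delta(\operatorname{bar}(\nu_n^{R_n}),G(\nu_n))\le1/n$. Since $\nu_n^{R_n}\to\nu$ on $\bar M$, Proposition 2.3 applies again. □

The next lemma will give the rate of escape.

LEMMA 2.5. *Let $m$ be a probability measure on $\partial M$ and let $\ell_t:\partial M\to[\ell_-,\ell_+]$ be Borel functions. Put $s_t=\int\ell_t\,dm$ and $\nu_t=\ell_tm/s_t$. Let $m_t$ be the image of $m$ under $\xi\mapsto\gamma_\xi(t\ell_t(\xi))$. Then, as $t\to\infty$,*

$$\frac1t\rho(o,\operatorname{bar}(m_t))-s_t\,(2p(\nu_t)-1)_+\to0.$$

PROOF. Write $z=\operatorname{bar}(m_t)$, $q=\rho(o,z)\le\ell_+t$ and $h=ts_t(2p(\nu_t)-1)_+$. The point $z$ minimizes

$$\Phi(x)=\int\big(\rho^2(x,\gamma_\xi(t\ell_t(\xi)))-t^2\ell_t(\xi)^2\big)\,m(d\xi).$$

If $h=0$, then $\Phi(o)=-h^2$. If $h>0$ and $\zeta$ is the largest atom of $\nu_t$, the triangle inequality gives

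$$\Phi(\gamma_\zeta(h))\le h^2-2hts_t(2p(\nu_t)-1)=-h^2.$$

In both cases $\Phi(z)\le-h^2$.

Fix $\eta>0$. Each $\zeta\in\partial M$ has a neighborhood $V$ with $m(V\setminus\{\zeta\})\le\eta$. By compactness there is $\varepsilon\in\,]0,\pi/2]$ such that every ball of angular radius $\varepsilon$ lies in one of these neighborhoods. Let $B=\{\xi:\angle_o(\xi,z)<\varepsilon\}$, with $B=\varnothing$ if $z=o$. Then $\nu_t(B)\le p(\nu_t)+\eta\ell_+/\ell_-$.

For $\xi\in B$ we use $\rho^2(z,\gamma_\xi(r))\ge(q-r)^2$. For $\xi\notin B$, Lemma 2.1 gives $\rho^2(z,\gamma_\xi(r))\ge(q+r)^2-2c_\varepsilon(q+r)$. Hence

$$-h^2\ge\Phi(z)\ge q^2-2qts_t(2\nu_t(B)-1)-4c_\varepsilon\ell_+t.$$

It follows that $(q-h)^2\le4\eta\,\ell_+^3\ell_-^{-1}t^2+4c_\varepsilon\ell_+t$. Divide by $t^2$, then let $t\to\infty$ and $\eta\to0$. □

**3. The speed of a Brownian motion with given limit point.**

3.1. *Preliminaries.* Let $X$ be a Brownian motion started at $y$ and put $r_t=\rho(o,X_t)$. The estimates below are classical. Angular convergence is due to Prat [14] and Sullivan [17]; for the approximation by a geodesic see [1, 12]. We include a proof of the form we need.

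LEMMA 3.1. (i) *$\mathbb E_y\sup_{t\ge0}\rho(y,X_t)/(1+t)$ is bounded by a constant depending only on $d$ and $b$.*

(ii) *Almost surely $\ell_-\le\liminf r_t/t\le\limsup r_t/t\le\ell_+$, and there is a finite random $C$ such that for all $0\le s\le t$,*

$$r_t-r_s\ge\tfrac12\ell_-(t-s)-C\log(2+s),\tag{3.1}$$

$$\rho(X_s,X_t)\le C(1+t-s)\log(2+t).\tag{3.2}$$

(iii) *Almost surely $X_t$ converges to a point $X_\infty\in\partial M$, and $\rho(X_t,\gamma_{X_\infty}(r_t))=O(\log t)$.*

PROOF. For any $x\in M$ there is a real Brownian motion $\beta$ with

$$d\rho(x,X_t)=d\beta_t+\tfrac12\Delta\rho(x,\cdot)(X_t)\,dt,\qquad\ell_-\le\tfrac12\Delta\rho\le\ell_++\frac{d-1}{2\rho}.\tag{3.3}$$

Take $x=y$, and let $R$ be the $d$-dimensional Bessel process from $0$ driven by $\beta$. The difference $\rho(y,X_t)-R_t-\ell_+t$ is absolutely continuous, with nonpositive derivative wherever it is positive. Hence

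$$\rho(y,X_t)\le R_t+\ell_+t.\tag{3.4}$$

This gives (i) and the bound on $\limsup r_t/t$. With the Markov property and the Borel–Cantelli lemma it also gives $\sup_{n\le s\le n+1}\rho(X_n,X_s)=O(\log n)$, hence (3.2).

Now take $x=o$, so that $r_t-r_s\ge\beta_t-\beta_s+\ell_-(t-s)$. The bound on $\liminf r_t/t$ follows. For $\varepsilon=\ell_-/2$ we have

$$\mathbb P\Big(\sup_{h\ge0}\,(|\beta_{n+h}-\beta_n|-\varepsilon h)\ge\varepsilon^{-1}\log(2+n)\Big)\le\frac2{(2+n)^2}.$$

The Borel–Cantelli lemma, used with $n=\lfloor s\rfloor$, yields (3.1).

For (iii), by (3.1) and (3.2) there are random constants $C_1,C_2$ with the following property. For integers $k\ge n$, the segment $[X_k,X_{k+1}]$ has length at most $C_1\log(2+k)$, and its distance from $o$ is at least

$$r_n+\tfrac14\ell_-(k-n)-C_2\log(2+n).$$

For large $n$ the number $S=r_n-(C_2+1/a)\log(2+n)$ is positive. Let $\pi_S$ be the radial projection onto the sphere of center $o$ and radius $S$. By Rauch's theorem, its differential at a point $x$ outside this sphere has norm at most $e^{-a(\rho(o,x)-S)}$. Thus for large $n$,

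$$\sum_{k\ge n}\rho(\pi_SX_k,\pi_SX_{k+1})\le\frac{C_1}{2+n}\sum_{k\ge n}\log(2+k)\,e^{-a\ell_-(k-n)/4}\le1.$$

So $X_k$ converges to some $X_\infty\in\partial M$, and $\rho(X_n,\gamma_{X_\infty}(r_n))\le2(r_n-S)+1=O(\log n)$. Noninteger times are handled by (3.2). □

Let $\omega_y$ be the law of $X_\infty$ under $\mathbb P_y$. Denote by $\mathcal C(y,z,\alpha)=\{x\in M\setminus\{y\}:\angle_y(x,z)<\alpha\}$ the open cone with vertex $y$. We need two results of Anderson and Schoen ([2], Corollary 5.2 and Section 6; see also [15], Chapter II).

**(H1)** There is $A=A(d,a,b)>1$ with the following property. Let $u,v$ be positive harmonic functions on $\mathcal C(y,z,\pi/4)$ which extend continuously to its closure in $\bar M$ and vanish on the part of this closure lying in $\partial M$. Then $\sup(u/v)\le A\inf(u/v)$, both taken over $\mathcal C(y,z,\pi/8)\setminus B(y,1)$.

**(H2)** The measures $\omega_y$ are equivalent, and $d\omega_y/d\omega_o$ has a continuous positive version $K(y,\xi)$. For each $\xi$, the function $K(\cdot,\xi)$ is harmonic and extends continuously by $0$ to $\partial M\setminus\{\xi\}$.

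By the gradient estimate of Cheng and Yau [5], $\operatorname{grad}\log K(\cdot,\xi)$ is bounded by a constant depending only on $d$ and $b$. Hence $K(X_t,\xi)$ is a martingale. Let $\mathbb P^\xi_y$ be the Doob transform of $\mathbb P_y$, with density $K(X_t,\xi)/K(y,\xi)$ up to time $t$. It is the law of a nonexploding diffusion. By (H2) and the Markov property, $\mathbb P_o^\xi$ is a version of the law of $X$ under $\mathbb P_o$ given $X_\infty=\xi$.

We define the *speed* $\ell_t(\xi)$ to be the point of $[\ell_-,\ell_+]$ nearest to

$$\frac1t\,\mathbb E_o^\xi[r_t]=\frac1t\,\mathbb E_o[r_tK(X_t,\xi)].\tag{3.5}$$

By (3.4) and the gradient estimate, it is continuous in $(t,\xi)\in\,]0,\infty[\times\partial M$.

3.2. *A conditional law of large numbers.* Fix $L>1$ with $1-c_{\pi/2}/L>\cos(\pi/8)$. Given $\xi\in\partial M$, set for $k\ge1$

$$z_k=\gamma_\xi(kL),\qquad\mathcal C_k=\mathcal C(z_k,o,\pi/4),$$

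and let $\bar{\mathcal C}_k$ be the closure of $\mathcal C_k$ in $M$. These cones contain $o$ and open away from $\xi$.

If $x\in\bar{\mathcal C}_k\setminus\{z_k\}$, then $\angle_{z_k}(x,z_{k+1})\ge\pi/2$, so $\rho(z_{k+1},x)\ge L$. Lemma 2.1 then shows that

$$\bar{\mathcal C}_k\subset\mathcal C(z_{k+1},o,\pi/8)\setminus B(z_{k+1},1)\subset\mathcal C_{k+1}.\tag{3.6}$$

The following iteration is the one used in [2] for the Hölder continuity of the Martin kernel.

LEMMA 3.2. *Let $\theta=(A-1)/(A+1)$. If $w$ is bounded on $\mathcal C_k$ and $wK(\cdot,\xi)$ is harmonic there, then*

$$\operatorname{osc}_{\bar{\mathcal C}_j}w\le\theta^{k-j-1}\operatorname{osc}_{\mathcal C_k}w,\qquad1\le j<k.$$

PROOF. The case $j=k-1$ follows from (3.6). Let $j\le k-2$. Let $i$ and $s$ be the infimum and supremum of $w$ on $\bar{\mathcal C}_{j+1}$, and $i'$ and $s'$ those on $\bar{\mathcal C}_j$. We may assume that $i<s$.

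The functions $K$, $(w-i)K$ and $(s-w)K$ are positive and harmonic on $\mathcal C_{j+1}$, and continuous on $\bar{\mathcal C}_{j+1}$. They vanish at infinity in this cone, by (H2) and the boundedness of $w$. So (H1) and (3.6) give

$$s'-i\le A(i'-i),\qquad s-i'\le A(s-s').$$

Adding the two inequalities gives $s'-i'\le\theta(s-i)$. The lemma follows by induction. □

THEOREM 3.3. *For every $y\in M$, $\mathbb P_y$-almost surely,*

$$\frac{r_t}t-\ell_t(X_\infty)\to0\qquad\text{and}\qquad\frac1t\,\rho\big(X_t,\gamma_{X_\infty}(t\ell_t(X_\infty))\big)\to0.$$

PROOF. The second limit follows from the first and Lemma 3.1(iii). The first depends only on $(X_t)_{t\ge1}$. The laws of this process for different $y$ are equivalent, because the heat kernel is positive. So we may take $y=o$.

For $\omega_o$-almost every $\xi$, the following hold under $\mathbb P_o^\xi$: the variable $\sup_tr_t/(1+t)$ is integrable, and almost surely $X_\infty=\xi$ and (ii), (iii) of Lemma 3.1 are satisfied. Fix such a $\xi$. It suffices to prove that $r_t/t-\ell_t(\xi)\to0$ almost surely under $\mathbb P_o^\xi$. Let $T_k$ be the exit time from $\mathcal C_k$, and put $T_0=0$.

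1. We first locate the exit times. Choose a random $C$ such that $\rho(X_t,\gamma_\xi(r_t))\le D_t:=C\log(2+t)$ for all $t$. In nonpositive curvature, a ball of radius $D$ whose center is at distance more than $2D$ is seen within an angle $\pi/6$ of its center. Hence $X_t\in\mathcal C_k$ if $r_t<kL-2D_t$, and $X_t\notin\bar{\mathcal C}_k$ if $r_t>kL+2D_t$.

So $T_k$ is finite and $|r_{T_k}-kL|\le2D_{T_k}$. By Lemma 3.1(ii), $T_k/k$ stays between two positive constants for large $k$. Using also (3.1), we obtain

$$r_{T_k}=kL+O(\log k),\qquad T_{k+1}-T_k=O(\log k).\tag{3.7}$$

2. Next we show that $T_n$ is close to a deterministic number. Define

$$\sigma_k=\min(T_{k+1}-T_k,\,k^{1/4}),\qquad S_n=\sum_{k=1}^{n-1}\sigma_k,\qquad m_n=\mathbb E_o^\xi S_n,$$

with $\sigma_k=0$ on paths for which $T_k=\infty$. By (3.7), $T_n-S_n$ is almost surely bounded.

Let $w_k(x)=\mathbb E_x^\xi\sigma_k\in[0,k^{1/4}]$. The variable $\sigma_k$ is unchanged when the path is shifted by a time not exceeding $T_k$. By the strong Markov property, $w_kK(\cdot,\xi)$ therefore has the mean value property in $\mathcal C_k$, so it is harmonic there. For the same reason,

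$$\mathbb E_o^\xi[\sigma_k\mid\mathcal F_{T_j}]=w_k(X_{T_j}),\qquad j\le k.$$

For $j\ge1$ consider the difference $\mathbb E_o^\xi[\sigma_k\mid\mathcal F_{T_j}]-\mathbb E_o^\xi[\sigma_k\mid\mathcal F_{T_{j-1}}]$. It vanishes for $k\le j-2$. It is bounded by $k^{1/4}$ for $k=j-1$ and $k=j$. For $k>j$ it is bounded by $\theta^{k-j-1}k^{1/4}$, by Lemma 3.2, since $X_{T_{j-1}}$ and $X_{T_j}$ both lie in $\bar{\mathcal C}_j$.

Thus the martingale $(\mathbb E_o^\xi[S_n\mid\mathcal F_{T_j}])_{0\le j\le n}$ goes from $m_n$ to $S_n$ with increments bounded by $(2+(1-\theta)^{-1})n^{1/4}$. Azuma's inequality gives, for some $c>0$,

$$\mathbb P_o^\xi\big(|S_n-m_n|\ge n^{7/8}\big)\le2\exp(-cn^{1/4}).$$

By the Borel–Cantelli lemma, $T_n=m_n+O(n^{7/8})$ almost surely.

3. Finally we invert this relation. The ratio $m_n/n$ stays between two positive constants for large $n$, and $0\le m_{n+1}-m_n\le n^{1/4}$. So the deterministic integer $n(t)=\max\{n:m_n\le t\}$ satisfies $T_{n(t)}=t+O(t^{7/8})$. By (3.2) and (3.7),

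$$r_t=r_{T_{n(t)}}+O(t^{7/8}\log t)=Ln(t)+o(t)\qquad\text{almost surely.}$$

Dominated convergence gives $\mathbb E_o^\xi r_t=Ln(t)+o(t)$. By Lemma 3.1(ii), the cluster values of $Ln(t)/t$ lie in $[\ell_-,\ell_+]$. Hence $\ell_t(\xi)=Ln(t)/t+o(1)$, which completes the proof. □

**4. Barycenters of measures carried by Brownian flows.** Let $\mu\in\mathcal P_1(M)$. By a *Brownian family* we mean Brownian motions $F_t(y)$ with $F_0(y)=y$, indexed by the points of a Borel set carrying $\mu$ and jointly measurable in $y$ and the sample point. The family is *adapted* if they are all Brownian motions for one filtration $(\mathcal F_t)$. The Brownian flows of [3] are adapted families. So are finitely many independent Brownian particles with distinct starting points.

By Lemma 3.1(i) and Tonelli's theorem, almost surely

$$\int_M\sup_{t\ge0}\frac{\rho(o,F_t(y))}{1+t}\,\mu(dy)<\infty.\tag{4.1}$$

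So $\mu_t=F_t(\mu)$ has a barycenter $Z_t$ for all $t$. By Fubini's theorem, almost surely $F_\infty(y)$ exists for $\mu$-almost every $y$, and we put $\mu_\infty=F_\infty(\mu)$.

4.1. *The atoms of the limiting measure.* The positive drift of the distance between two coupled Brownian motions was used by Kendall [9] and in [3], Proposition 4.5. Together with Theorem 3.3 it gives a dichotomy.

PROPOSITION 4.1. *Let $X$ and $Y$ be Brownian motions for the same filtration, and put $D_t=\rho(X_t,Y_t)$. Almost surely one of the following holds:*

$$D_t\to0\ \text{ and }\ X_\infty=Y_\infty,\qquad\text{or}\qquad\liminf D_t/t>0\ \text{ and }\ X_\infty\ne Y_\infty.$$

*Moreover $\mathbb E[\mathbf 1_{\{D_t\to0\}}\sup_tD_t]$ is bounded by a constant depending only on $d$ and $a$.*

PROOF. Let $x\ne y$, $u\in T_xM$ and $v\in T_yM$. Let $u^N,v^N$ be the components of $u,v$ normal to $[x,y]$, and let $J$ be the Jacobi field with these boundary values. The second variation formula gives

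$$\nabla d\rho((u,v),(u,v))\ge\int_0^\rho(\|J'\|^2+a^2\|J\|^2)\,ds\ge a\tanh(a\rho/2)\,(\|u^N\|^2+\|v^N\|^2).$$

The last step follows by minimizing separately over the two halves of $[0,\rho]$.

Fix $\eta>0$ and put $\kappa=(d-1)a\tanh(a\eta/2)$. By Itô's formula, while $D>\eta$ the drift of $D$ is at least $\kappa\,dt$ and the bracket of its martingale part is at most $4\,dt$. So $e^{-\kappa D/2}$ is a supermartingale until $D$ reaches $\eta$. For a stopping time $\tau$, on $\{\tau<\infty,\ D_\tau>\eta\}$ we obtain

$$\mathbb P(D\text{ reaches }\eta\text{ after }\tau\mid\mathcal F_\tau)\le e^{-\kappa(D_\tau-\eta)/2}.\tag{4.2}$$

If $D$ does not reach $\eta$ after $\tau$, then $\liminf D_t/t\ge\kappa$, because the martingale part is $o(t)$.

Let $E=\{\liminf D_t/t>0\}$. By (4.2), $\mathbb P(E\mid\mathcal F_t)\ge1-e^{-\kappa\eta/2}$ on $\{D_t\ge2\eta\}$. Off $E$, Lévy's theorem gives $\mathbb P(E\mid\mathcal F_t)\to0$, so $\limsup D_t\le2\eta$. Since $\eta$ is arbitrary, $D_t\to0$ off $E$, and then $X_\infty=Y_\infty$.

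On the other hand, Theorem 3.3 gives $D_t=o(t)$ on $\{X_\infty=Y_\infty\}$. Hence $X_\infty\neq Y_\infty$ on $E$.

For the last assertion take $\eta=1$ and $\tau=\inf\{t:D_t\ge R\}$ with $R>1$. Then (4.2) gives $\mathbb P(\sup_t D_t>R,\ D_t\to0)\le e^{-\kappa(R-1)/2}$. □

In particular, an adapted family is unstable as soon as any two distinct particles have probability zero of approaching each other asymptotically.

COROLLARY 4.2. *Let $F$ be an adapted Brownian family.*

(i) *Almost surely, for $\mu$-almost every $x$,*

$$\int_{\{y:F_\infty(y)=F_\infty(x)\}}\rho(F_t(x),F_t(y))\,\mu(dy)\to0.$$

(ii) *If $F$ is unstable, then almost surely $F_\infty$ maps the atoms of $\mu$ bijectively onto those of $\mu_\infty$, preserving their masses.*

PROOF. Part (i) follows from Proposition 4.1, Fubini's theorem and dominated convergence.

For (ii), almost surely the set $\{(x,y):x\ne y,\ F_\infty(x)=F_\infty(y)\}$ is $\mu\otimes\mu$-null. Let $\xi$ be an atom of $\mu_\infty$, and let $\mu'$ be the restriction of $\mu$ to $F_\infty^{-1}(\xi)$. Then $\mu'\otimes\mu'$ is carried by the diagonal, so $\mu'$ is a single atom. Conversely, every atom of $\mu$ is sent to an atom of $\mu_\infty$. □

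4.2. *Large time behavior of the barycenter.* With $\ell_t$ defined by (3.5), set

$$s_t=\int_{\partial M}\ell_t\,d\mu_\infty,\qquad\nu_t=\frac{\ell_t\,\mu_\infty}{s_t}.$$

These depend on the family only through $\mu_\infty$.

THEOREM 4.3. *Let $\mu\in\mathcal P_1(M)$ and let $F$ be any Brownian family. Almost surely all of the following hold.*

(i) *Whenever $t_n\to\infty$ and $\nu_{t_n}\to\nu$ weakly, every cluster point of $Z_{t_n}$ in $\bar M$ belongs to $G(\nu)$.*

(ii) *Unless the support of $\mu_\infty$ consists of exactly two points, $G(\nu_t)$ is a single point and $\delta(Z_t,G(\nu_t))\to0$.*

(iii) *The rate of escape is given by*

$$\frac1t\rho(o,Z_t)-s_t\,(2p(\nu_t)-1)_+\to0.$$

(iv) *If $p(\mu_\infty)<a/(a+b)$, then $Z_t$ is bounded and $\rho(Z_t,G(\nu_t))\to0$. If $\mu_\infty(\{\xi\})>b/(a+b)$, then $Z_t\to\xi$.*

PROOF. By Fubini's theorem, almost surely $F_\cdot(y)$ satisfies the conclusions of Lemma 3.1(iii) and Theorem 3.3 for $\mu$-almost every $y$. Fix a sample point at which this and (4.1) hold. The rest of the proof is deterministic.

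(i) For $f$ continuous on $\bar M$, dominated convergence gives

$$\int f(F_t(y))\,\frac{\rho(o,F_t(y))}t\,\mu(dy)-\int f\ell_t\,d\mu_\infty\to0.$$

Taking $f=1$ shows that $t^{-1}\int\rho(o,x)\,\mu_t(dx)-s_t\to0$. Since $s_t\ge\ell_-$, it follows that $\int f\,d\hat\mu_t-\int f\,d\nu_t\to0$ for every $f$. Now apply Proposition 2.3.

(ii) For a Borel set $U\subset\partial M$ with $\mu_\infty(U)=u$ we have

$$\frac{au}{au+b(1-u)}\le\nu_t(U)\le\frac{bu}{bu+a(1-u)}.\tag{4.3}$$

For a weak limit $\nu$ of the $\nu_t$, the lower bound persists for closed sets and the upper bound for open sets. So $\nu_t$ and $\nu$ have the same support as $\mu_\infty$, and neither is balanced. Any sequence of times tending to infinity has a subsequence along which $\nu_t$ converges to some $\nu$. Along it, both $Z_t$ and $G(\nu_t)$ tend to the point $G(\nu)$, by (i) and Corollary 2.4.

(iii) Let $m_t$ be the measure of Lemma 2.5 with $m=\mu_\infty$. By dominated convergence,

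$$W_1(\mu_t,m_t)\le\int\rho\big(F_t(y),\gamma_{F_\infty(y)}(t\ell_t(F_\infty(y)))\big)\,\mu(dy)=o(t).$$

The assertion follows from (2.1) and Lemma 2.5.

(iv) By shrinking open neighborhoods, both bounds in (4.3) hold for a weak limit $\nu$ when $U$ is a point. If $p(\mu_\infty)<a/(a+b)$, every such $\nu$ has $p(\nu)<1/2$, so $G(\nu)$ is a point of $M$. The subsequence argument of (ii) then takes place in $M$ and gives the first assertion. If $\mu_\infty(\{\xi\})>b/(a+b)$, every such $\nu$ has $\nu(\{\xi\})>1/2$, so $G(\nu)=\{\xi\}$. □

For adapted families, the case left out in (ii) reduces to two particles.

PROPOSITION 4.4. *Let $F$ be adapted. Almost surely the following holds on the event that $\mu_\infty=p\delta_\xi+(1-p)\delta_\eta$ with $\xi\neq\eta$ and $0<p<1$. For $\mu\otimes\mu$-almost every $(x,y)$ with $F_\infty(x)=\xi$ and $F_\infty(y)=\eta$,*

$$\rho\big(Z_t,\operatorname{bar}(p\delta_{F_t(x)}+(1-p)\delta_{F_t(y)})\big)\to0.$$

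*Furthermore, the distance from $Z_t$ to the geodesic $(\xi\eta)$ tends to $0$.*

PROOF. The first assertion follows from Corollary 4.2(i) and (2.1).

Let $\phi$ be the distance to $(\xi\eta)$. Where $\phi>0$, Hessian comparison gives $\nabla d\phi\ge a\tanh(a\phi)(g-d\phi\otimes d\phi)$, with $g$ the metric. So $w=\sinh(a\phi)$ satisfies $w''\ge a^2w$ along unit speed geodesics wherever it is positive.

Parametrize $[F_t(x),F_t(y)]$ by arc length $s\in[0,D_t]$. The maximum principle gives

$$w(s)\le w(0)e^{-as}+w(D_t)e^{-a(D_t-s)}.$$

The rays $\gamma_\xi$ and $\gamma_\eta$ stay at bounded distance from $(\xi\eta)$. By Lemma 3.1(iii), $w(0)$ and $w(D_t)$ thus grow at most polynomially in $t$. By Proposition 4.1, $D_t$ grows at least linearly. Hence $w((1-p)D_t)\to0$, and $(1-p)D_t$ is the parameter of the barycenter of the two particles. □

REMARK 4.5. Convergence along the geodesic cannot be expected. For two independent particles of equal mass in hyperbolic space, every point of $(\xi\eta)$ is a cluster point of $Z_t$ ([3], Theorem 3.3). So the set $G(\nu)$ in Theorem 4.3(i) cannot be made smaller.

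**5. Convergence to the Busemann barycenter.** We now find the exact condition under which the speeds disappear from the limit.

THEOREM 5.1. *The following are equivalent.*

(a) *There is a deterministic function $\lambda$ such that $\rho(o,X_t)/\lambda(t)\to1$ almost surely, for Brownian motion from one starting point (equivalently, from all).*

(b) *For every $\mu\in\mathcal P_1(M)$ and every Brownian family, almost surely all cluster points of $Z_t$ as $t\to\infty$ belong to $G(\mu_\infty)$.*

(c) *For three independent Brownian particles of mass $1/3$, started at some three distinct points, $Z_t$ converges almost surely to the Busemann barycenter of $\mu_\infty$.*

*Under* (a), *we also have $\rho(o,Z_t)/\lambda(t)\to(2p(\mu_\infty)-1)_+$ almost surely.*

PROOF. Condition (a) does not depend on the starting point, as in the proof of Theorem 3.3.

(a) ⇒ (b). The cluster values of $\lambda(t)/t$ lie in $[\ell_-,\ell_+]$. By Theorem 3.3, $t\ell_t(\xi)/\lambda(t)\to1$ outside an $\omega_o$-null set $N$. Since $\mathbb E\mu_\infty(N)=\int\omega_y(N)\,\mu(dy)=0$, the same convergence holds $\mu_\infty$-almost everywhere, almost surely. By dominated convergence, $ts_t/\lambda(t)\to1$ and $\nu_t\to\mu_\infty$ in total variation. Parts (i) and (iii) of Theorem 4.3 give (b) and the last assertion.

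(b) ⇒ (c). Let $X$ and $Y$ be independent Brownian motions. Condition on all of $Y$ and on $X$ up to time $n$, and apply (3.3) with $x=Y_{n+1}$. This shows that $\rho(X_{n+1},Y_{n+1})\ge1$ with conditional probability at least $\mathbb P(\beta_1\ge1)$. So the distance almost surely does not tend to $0$, and $X_\infty\neq Y_\infty$ by Proposition 4.1. For three particles we thus have $p(\mu_\infty)=1/3$, and $G(\mu_\infty)$ is the Busemann barycenter.

(c) ⇒ (a). Let $X^1,X^2,X^3$ be the particles, $r^i_t=\rho(o,X_t^i)$ and $z=\lim Z_t$. As just seen, the unit vectors $e_i=e(z,X^i_\infty)$ are distinct. Their sum is zero, so $e_1$ and $e_2$ are linearly independent. Divide (1.1) by $t$ and use $Z_t\to z$ and $r_t^i=O(t)$. We obtain

$$(r_t^1-r_t^3)e_1+(r_t^2-r_t^3)e_2=\sum_ir_t^ie_i=o(t).$$

Hence $r_t^1/r_t^2\to1$ almost surely. By independence and Fubini's theorem, there is a fixed path of $X^2$ for which this holds for almost every path of $X^1$. Take $\lambda(t)=r^2_t$ along that path. □

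Combining this with Corollaries 2.4 and 4.2, we can read the behavior of the barycenter from the initial measure.

COROLLARY 5.2. *Assume* (a). *Let $F$ be an unstable Brownian flow and let $\mu\in\mathcal P_1(M)$.*

(i) *If $p(\mu)<1/2$, then $Z_t$ converges almost surely in $M$ to the Busemann barycenter of $\mu_\infty$.*

(ii) *If $\mu(\{y\})=p\ge1/2$ and $\mu$ does not consist of two atoms of mass $1/2$, then almost surely $Z_t\to F_\infty(y)$ and $\rho(o,Z_t)/\lambda(t)\to2p-1$.*

REMARK 5.3. Theorem 4.7 of [3] is the case of (i) where $\mu$ has finite support and $\lambda$ is linear. Condition (a) also holds whenever $M$ is rotationally symmetric about $o$, however its curvature oscillates, because $\ell_t$ is then constant on $\partial M$.

The last result shows that the speeds matter even for smooth unstable flows. It also shows that both constants in Theorem 4.3(iv) are optimal.

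PROPOSITION 5.4. *Let $0<a<b$. There are a Cartan–Hadamard surface with curvature in $[-b^2,-a^2]$ and a smooth unstable Brownian flow on it with the following property. For every $p$ with $a/(a+b)\le p<b/(a+b)$, every $N\ge2$ and every $\varepsilon>0$, there is a measure $\mu$ with one atom of mass $p$ and $N$ atoms of mass $(1-p)/N$ such that, with probability at least $1-\varepsilon$,*

$$\liminf_{t\to\infty}\rho(o,Z_t)<\infty\qquad\text{and}\qquad\limsup_{t\to\infty}\rho(o,Z_t)=\infty.$$

PROOF. 1. *The surface.* Put $u_n=(n+1)!$ for $n\ge1$. Put $c_n=a$ for $n$ even and $c_n=b$ for $n$ odd. Choose a smooth function $k:\mathbb R\to[a^2,b^2]$ equal to $a^2$ on $]-\infty,u_1]$ and to $c_n^2$ on $[u_n+1,u_{n+1}]$. Let $f$ solve $f''=kf$ with $f(0)=1$ and $f'(0)=0$, so that $f(u)\ge\cosh(au)$.

Let $M$ be $\mathbb R^2$ with the metric $du^2+f(u)^2dv^2$, and let $o=(0,0)$. This surface is complete and has curvature $-k(u)$.

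The function $h=f'/f$ solves $h'=k-h^2$. Hence $h(u)=a\tanh(au)$ for $u\le0$, and $a\tanh(au)\le h(u)\le b$ for $u\ge0$. On $[u_n+1,u_{n+1}]$ we have $(h-c_n)'=-(h+c_n)(h-c_n)$, and therefore

$$\sup_{[2u_n,u_{n+1}]}|h-c_n|\to0.\tag{5.1}$$

2. *The flow.* Let $(B^1,B^2)$ be a planar Brownian motion and consider

$$dU_t=dB_t^1+\tfrac12h(U_t)\,dt,\qquad dV_t=\frac{dB_t^2}{f(U_t)}.$$

The coefficients are smooth with bounded first derivatives, so the solutions form a smooth flow [11]. The generator of the one-point motion is $\frac12(\partial_u^2+h\partial_u+f^{-2}\partial_v^2)=\frac12\Delta$.

The scale function $\int du/f$ of $U$ is bounded. So $U_t\to\pm\infty$, and the sign agrees with that of $U_0$ with probability tending to $1$ as $|U_0|\to\infty$. By the bounds on $h$, $|U_t|$ grows linearly. Thus $\int_0^\infty f(U_t)^{-2}dt<\infty$ and $V_t$ converges. Since $|u|\le\rho(o,(u,v))\le|u|+|v|$, we have $r_t=|U_t|+O(1)$.

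3. *Instability.* Consider the solutions $(U,V)$ and $(U',V')$ from distinct points $(u,v)$ and $(u',v')$. If $u=u'$, then $V_t-V_t'=v-v'\ne0$ for all $t$. If $u\neq u'$, then given $B^1$ the variable $V_\infty-V'_\infty$ is Gaussian with variance

$$\int_0^\infty\big(f(U_t)^{-1}-f(U'_t)^{-1}\big)^2dt.$$

This variance is almost surely positive. Indeed $f(U)-f(U')$ has bracket $\int(f'(U_t)-f'(U'_t))^2dt$, which is positive because $f'$ is strictly increasing and $u\neq u'$.

In both cases $V_\infty\ne V'_\infty$ almost surely. As $f\ge1$, the distance between the two particles is at least $|V_t-V'_t|$, so it does not tend to $0$. By Proposition 4.1, the flow is unstable and distinct particles have distinct limits.

4. *The speeds.* If $U_t\to-\infty$, then $r_t/t\to a/2$. If $U_t\to+\infty$, the cluster values of $U_t/t$ lie in $[a/2,b/2]$. Put $t_n=u_{n+1}/b$. For each $\eta>0$ and all large $n$, we then have $U_s\in[2u_n,u_{n+1}]$ for all $s\in[\eta t_n,t_n]$. By (5.1) and the equation for $U$, it follows that $r_{t_n}/t_n-c_n/2\to0$.

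5. *The measure.* Suppose first that $p<1/2$. Put the mass $p$ at $(R,0)$ and the other masses at $(-R,j)$, $1\le j\le N$. For $R$ large, with probability at least $1-\varepsilon$, the first coordinate of each particle tends to infinity with the sign of its initial value. We work on this event and apply Proposition 2.3 and Corollary 2.4 to $\mu_{t_n}$.

Along even $n$, $\hat\mu_{t_n}\to\mu_\infty$, whose atoms are all lighter than $1/2$. So $Z_{t_n}$ converges in $M$. Along odd $n$, the limit of $\hat\mu_{t_n}$ has $N+1\ge3$ atoms, one of which has mass

$$\frac{pb}{pb+(1-p)a}\ge\frac12.$$

So $Z_{t_n}$ converges to a point of $\partial M$.

If $p\ge1/2$, exchange $R$ and $-R$. Along even $n$ the limit is again $\mu_\infty$, and now $Z_{t_n}$ tends to its atom of mass $p$. Along odd $n$ this atom has mass $pa/(pa+(1-p)b)<1/2$, and the other $N$ atoms are also lighter than $1/2$. So $Z_{t_n}$ converges in $M$. □

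For $p<1/2$ this example satisfies hypotheses (A) and (B) of the Introduction, and yet its barycenter does not converge.
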